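\documentclass{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\MMM}{\mathscr M}
\newcommand{\cc}{\mathfrak c}
\newcommand{\jj}{\mathfrak j}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Well-posedness and stability for the VCk equation]{Well-posedness and nonlinear stability for the Voltage-Conductance kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Voltage-Conductance kinetic equation for an arbitrary connectivity. Every initial density with finite first moment gives rise to a global solution, which is bounded at positive times. The solution is unique when the datum belongs to $L^1_yL^3_v$, and a counterexample shows that the exponent $3$ is sharp. We identify the connectivity threshold between bounded and exponentially growing activity. For a small connectivity, we prove that every solution converges exponentially fast to a unique steady state. The proofs rest on a Lagrangian representation and on an optimal ultracontractivity estimate which is uniform in the firing rate.
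\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conductance-based integrate-and-fire neuron is described by its voltage $v$ and its conductance $y$. When the voltage reaches a threshold $v_F$, the neuron emits a spike, its voltage is reset to $0$, and the conductance of the other neurons increases. The Voltage-Conductance kinetic (VCk) equation was derived in \cite{CTSM} for a large excitatory network of such neurons. Its mathematical study started with Perthame and Salort \cite{PS} and was continued in \cite{DPSZ,DKXZ,FSM,FMS}.

The nonlinearity is a boundary flux which enters the diffusion coefficient of a degenerate equation. To our knowledge, two basic questions have remained open: whether the initial datum determines the solution, and whether a weakly connected network relaxes to equilibrium. We address both.

\subsection{The VCk equation}
On $\OO:=(0,v_F)\times(0,\infty)$, the density $F=F_t(v,y)$ solves
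\begin{equation}\label{eq:VCk}
\partial_tF+\partial_v(JF)+\partial_y((b-y)F)-a\,\partial^2_{yy}F=0,\qquad J:=y(v_E-v)-y_Lv,
\end{equation}
where
\begin{equation}\label{eq:ab}
a:=a_*+\cc^2N(t),\qquad b:=y_*+\cc N(t).
\end{equation}
The parameters satisfy $0<v_F<v_E$ and $y_L,a_*,y_*>0$, and $\cc\ge0$ is the connectivity. With $y_F:=y_Lv_F/(v_E-v_F)$, the boundary conditions are
\begin{equation}\label{eq:BC}
(JF)|_{v=0}=(JF)|_{v=v_F}=:\jj,\qquad \jj=0\ \text{ for }y<y_F,\qquad (bF-a\partial_yF)|_{y=0}=0.
\end{equation}
In the \emph{linear problem}, $0\le N\in L^1_{\rm loc}([0,\infty))$ is given. In the \emph{nonlinear problem}, $N$ is the firing rate $\NN_F(t):=\int\jj(t,y)\,dy$.

Let $\mathscr P$ be the set of probability densities on $\OO$ with $\int yF<\infty$. A \emph{weak solution} of the linear problem is a family $(F_t)_{t\ge0}$ in $\mathscr P$, with locally bounded first moment, together with a measure $\jj\ge0$ on $(0,\infty)\times[y_F,\infty)$, finite on bounded time intervals, such that
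\begin{equation}\label{eq:weak}
\Big[\int_\OO\varphi F_s\Big]_0^t=\int_0^t\!\!\int_\OO\big(J\partial_v\varphi+(b-y)\partial_y\varphi+a\,\partial^2_{yy}\varphi\big)F
+\int_{\{s\le t\}}\big(\varphi(0,y)-\varphi(v_F,y)\big)\,\jj(ds,dy)
\end{equation}
for all $t\ge0$ and all $\varphi\in C^2_b(\bar\OO)$ with $\partial_y\varphi(\cdot,0)=0$. It solves the nonlinear problem if the time marginal of $\jj$ is $N(t)\,dt$. No regularity is required. The formulations used in \cite{FSM,FMS} imply \eqref{eq:weak} after one more integration by parts in $y$.

\subsection{Main results}
A \emph{weight} is a function $\omega=\la y\ra^k$, $k\ge0$, or $\omega=e^{\alpha y}$, $\alpha>0$, where $\la y\ra^2:=1+y^2$. We write
$$
\|F\|_{L^p_\omega}:=\|F\omega\|_{L^p(\OO)},\qquad \|F\|_{L^1_yL^q_v}:=\int_0^\infty\|F(\cdot,y)\|_{L^q(0,v_F)}\,dy .
$$
We begin with the Cauchy problem.

\begin{theo}\label{th:WP}
Let $\cc\ge0$ and $F_0\in\mathscr P$.
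\begin{enumerate}
\item The nonlinear problem has a global weak solution. Every weak solution satisfies $F\in C([0,\infty);L^1)$, $\NN_F\in L^\infty_{\rm loc}((0,\infty))$ and
$$\|F_t\|_{L^\infty}\le C(1+t^{-2}),\qquad\forall\,t>0,$$
where $C$ depends neither on $F_0$ nor on $\cc$.
\item If $F_0\in L^1_yL^3_v$, the weak solution is unique.
\item Let $T>0$. If $F_0\in L^\infty_\omega$, then $F\in L^\infty(0,T;L^\infty_\omega)$. If $\la y\ra F_0\in L^1_yL^\infty_v$, then $\NN_F\in L^\infty(0,T)$.
\end{enumerate}
\end{theo}

Fonte Sanchez and Mischler \cite[Theorem 1.1]{FSM} proved existence for $F_0\in L^\infty_\omega$, with $k>1$ or an exponential weight, when $(\cc+\cc^2)\|F_0\|_{L^\infty_\omega}$ is small. With Salort \cite{FMS}, they then obtained weak solutions for every $\cc$ when $F_0(1+y^2+|\log F_0|)\in L^1$. Neither paper proves uniqueness, and the solutions of \cite{FMS} are not shown there to be uniformly bounded. The weighted spaces of \cite{FSM} are contained in $L^1_yL^3_v$, so that point (2) applies to them.

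One could expect uniqueness for every $F_0\in\mathscr P$. This is false, and the exponent $3$ cannot be lowered.

\begin{theo}\label{th:NU}
For every $\cc>0$, there exists $F_0\in\mathscr P$ with bounded support, which belongs to $L^1_yL^q_v$ for all $q<3$ and to $L^p(\OO)$ for all $p<2$, and from which two distinct global weak solutions start.
\end{theo}

This datum satisfies the assumptions of \cite{FMS}. In the scale of weighted $L^p(\OO)$ spaces, the two theorems give uniqueness for $p\ge3$ and non-uniqueness for $p<2$. We do not settle the range $2\le p<3$ in that scale.

The large time behaviour is governed by the number
$$
\ell:=\log\frac{v_E}{v_E-v_F}.
$$

\begin{theo}\label{th:threshold}
\begin{enumerate}
\item If $\cc<\ell$, there exists a steady state. Moreover, there is a constant $C$ such that every weak solution satisfies $\int yF_t+\NN_F(t)\le C$ for almost every large enough $t$.
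\item If $\cc>\ell$ and $\int yF_0$ is large enough, then for every weak solution, $e^{-(\cc/\ell-1)t}\int_0^t\NN_F$ has a finite positive limit as $t\to\infty$.
\item Assume $y_F/\ell-y_L<y_*<y_F$ and $a_*$ small enough. Then there are at least three steady states for every $\cc<\ell$ close enough to $\ell$.
\end{enumerate}
\end{theo}

Steady states were constructed in \cite{PS} for $\cc<v_F/v_E$, a range which is strictly smaller than $\cc<\ell$. The same paper shows that the activity is unbounded for a sufficiently strong connectivity. A threshold of the same nature was found in \cite{CDZ} for a simplified model, and multiple steady states are known for the parabolic integrate-and-fire equation \cite{CCP}. We do not treat the borderline case $\cc=\ell$.

\begin{theo}\label{th:stab}
There exist $\cc_0,\lambda>0$ such that, for $\cc\le\cc_0$, the nonlinear problem has a unique steady state $\MMM\in\mathscr P$, and every weak solution satisfies
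$$
\|F_t-\MMM\|_{L^1_{\la y\ra}}+\|\NN_F-\NN_\MMM\|_{L^2(t,t+1)}\le Ce^{-\lambda t},\qquad\forall\,t\ge1.
$$
The constant $C$ depends on $F_0$ only through an upper bound on $\int yF_0$.
\end{theo}

This convergence was observed numerically \cite{CCT} and singled out as a difficult question in \cite[Section 2]{PS}. The results of \cite{DPSZ,DKXZ} and \cite[Theorem 1.2]{FSM} concern the linear equation with frozen coefficients. Here the equation is nonlinear and $\cc_0$ does not depend on the datum. By Theorem \ref{th:threshold}-(3), the condition $\cc\le\cc_0$ cannot in general be relaxed to $\cc<\ell$.

A tool common to all these results is the following estimate for the linear problem.

\begin{theo}\label{th:ultra}
For any weight $\omega$, any weak solution of the linear problem and any $t\in(0,1]$,
\begin{equation}\label{eq:ultra}
\|\omega F_t\|_{L^1_yL^\infty_v}\le Ct^{-3/2}\|F_0\|_{L^1_\omega},\qquad \|F_t\|_{L^\infty_\omega}\le Ct^{-2}\|F_0\|_{L^1_\omega}.
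\end{equation}
The constant depends on $N$ and $\cc$ only through an upper bound on $\int_0^t(a+b)$. When $\omega=1$, it does not depend on them at all.
\end{theo}

This sharpens \cite[Theorem 1.3]{FSM}, where the coefficients are bounded, the weight is exponential and the exponent is not identified. The exponents in \eqref{eq:ultra} are optimal. Indeed, for $N=0$, a datum concentrated near an interior point keeps half of its mass in a box of size $Ct^{3/2}\times Ct^{1/2}$.

Several ingredients come from earlier work. The stochastic process was introduced, for constant coefficients, by Dou, Kong, Xu and Zhou \cite{DKXZ}. The logarithmic change of voltage appears in \cite[Section 4]{FSM}, and backward flows of one-sided Lipschitz fields are classical \cite{BJ}. Comparing cumulative fluxes in the uniform norm is the method of Ledger and S{\o}jmark \cite{LS} for a parabolic model. A clock driven by the firing rate is used by Dou and Zhou \cite{DZ}. We take the exponential decay of the uncoupled semigroup from \cite{FSM}, and use it only in Section \ref{sec:large}.

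\medskip
Section \ref{sec:linear} gives the Lagrangian representation and an energy estimate for the linear problem. Theorems \ref{th:ultra}, \ref{th:WP} and \ref{th:NU} are proved in Sections \ref{sec:ultra}, \ref{sec:WP} and \ref{sec:NU} respectively. Section \ref{sec:large} contains the proofs of Theorems \ref{th:threshold} and \ref{th:stab}.

\section{Lagrangian representation and energy estimate}\label{sec:linear}

From now on, we use the variable $x:=\log(v_E/(v_E-v))\in(0,\ell)$ and the density $f:=(v_E-v)F$. All the above norms are changed into equivalent ones. In \eqref{eq:weak}, $v_F$ becomes $\ell$ and $J\partial_v$ becomes $u\partial_x$, with
$$
u:=y-h(x),\qquad h(x):=y_L(e^x-1).
$$
On $[0,\ell)$, the function $h$ increases from $0$ to $y_F$, and $h'\le\Lambda:=y_L+y_F$. We extend $h$ and $f$ periodically in $x$, and we write $\bar f(y):=\operatorname{ess\,sup}_xf(x,y)$.

\subsection{The voltage flow}
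Set $H(x):=\{h(x)\}$ for $x\notin\ell\Z$ and $H(x):=[0,y_F]$ for $x\in\ell\Z$. Given a continuous real function $Y$, a \emph{trajectory} is a Lipschitz function $X$ with $\dot X\in Y-H(X)$ a.e. All the jumps of $h$ are downward. Hence two trajectories $X,X'$ associated with $Y,Y'$ satisfy
\begin{equation}\label{eq:osl}
\frac d{dt}\big(e^{\Lambda t}(X-X')\big)\ge e^{\Lambda t}(Y-Y')\quad\text{a.e. on }\{X>X'\}.
\end{equation}

\begin{lem}\label{lem:flow}
There is a unique trajectory $s\mapsto\Xi_{s,t}(x)$ on $[0,t]$ ending at $x$ at time $t$. The map $\Xi_{s,t}$ is nondecreasing, is $e^{\Lambda(t-s)}$-Lipschitz and commutes with the translation by $\ell$. Set $\Phi_{s,t}(x):=\max\{z:\Xi_{s,t}(z)\le x\}$. Then $\Phi_{s,t}\circ\Phi_{r,s}=\Phi_{r,t}$, and $t\mapsto\Phi_{0,t}(x)$ is a trajectory. If primes refer to another path $Y'$, then
\begin{gather}
|\Xi_{0,t}(x)-\Xi'_{0,t}(x)|\le\sup_{r\le t}\Big|\int_0^re^{\Lambda s}(Y_s-Y'_s)\,ds\Big|,\label{eq:back}\\
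\Phi_{0,t}(x)-\Phi'_{0,t}(x)\ge e^{-\Lambda t}\int_0^t(Y_s-Y_s')\,ds\quad\text{ if }Y\ge Y'.\label{eq:forw}
\end{gather}
If $Y\ge0$, the integer $\lfloor\Phi_{0,t}(x)/\ell\rfloor$ is nondecreasing in $t$, and it jumps only at times when $Y_t\ge y_F$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
Trajectories exist, by mollifying $h$ and using the Ascoli theorem. If $X_t=X'_t$ and $X_0>X'_0$, we integrate \eqref{eq:osl} up to the first meeting time. This gives \eqref{eq:back}, and thus backward uniqueness. The properties of $\Xi$ then follow from \eqref{eq:osl} with $Y=Y'$. The flow property of $\Phi$ follows from $\Xi_{r,s}\circ\Xi_{s,t}=\Xi_{r,t}$. Since $\Xi_{s,t}\circ\Phi_{s,t}={\rm id}$, we have $\Phi_{0,s}(x)=\Xi_{s,t}(\Phi_{0,t}(x))$, which is a trajectory.

For \eqref{eq:forw}, we apply \eqref{eq:osl} to trajectories starting from $x'>x$ and from $x$, and we let $x'\downarrow x$, using that $\Phi_{0,t}$ is right-continuous. Comparing in the same way with the constant trajectory $k\ell$, associated with $Y'=0$, gives $\Phi_{s,t}(k\ell)\ge k\ell$ when $Y\ge0$. Finally, if $Y_t<y_F$, the velocity is negative just below $k\ell$ at times close to $t$, so that $k\ell$ cannot be reached from below at time $t$.
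\end{proof}

\subsection{The conductance process}
Given $N$, we define
$$
M(t):=\int_0^tN,\qquad A(t):=2\int_0^te^{2s}a(s)\,ds,\qquad\beta(t):=\int_0^te^sb(s)\,ds .
$$
Let $B$ be a standard Brownian motion. The solution of $dY=(b-Y)dt+\sqrt{2a}\,dW$, reflected at $0$, is given by the Skorokhod formula
\begin{equation}\label{eq:Y}
e^tY_t=w_t+\sup_{s\le t}(w_s)_-,\qquad w_t:=Y_0+\beta(t)+B_{A(t)}.
\end{equation}
We write $\E_y$ for the expectation when $Y_0=y$. Since $\beta$ is nondecreasing,
\begin{equation}\label{eq:Ybd}
\max\big(w_t,\,S_t\big)\le e^tY_t\le Y_0+\beta(t)+S_t,\qquad S_t:=\sup_{s\le t}(B_{A(t)}-B_{A(s)}).
\end{equation}
Here $S_t$ has the law of $\sqrt{A(t)}\,|\zeta|$, where $\zeta$ always denotes a standard Gaussian variable.

Let $\mathcal P_{s,t}$ be the evolution of densities under $Y$. We denote by $C_R$ any constant which depends on an upper bound $R$ for $\int(a+b)$ over the time interval considered. For $0\le t-s\le1$, we have
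\begin{equation}\label{eq:1D}
\|\mathcal P_{s,t}\rho\|_{L^1_\omega}\le C_R\|\rho\|_{L^1_\omega},\qquad\|\mathcal P_{s,t}\rho\|_{L^\infty_\omega}\le C_R\|\rho\|_{L^\infty_\omega}.
\end{equation}
When $\omega=1$, the constants are $1$ and $e^{t-s}$. The first bound follows from \eqref{eq:Ybd}. For the second one, observe that $\omega^{-1}\exp\int(1+C_\omega(a+b))$, with $C_\omega=0$ if $\omega=1$, is a supersolution of $\partial_t\rho=a\rho''-(b-y)\rho'+\rho$ which satisfies $b\rho-a\rho'\ge0$ at $y=0$. The maximum principle applies when $N$ is smooth, and the general case follows by approximating $N$ in $L^1$ in \eqref{eq:Y}.

\subsection{Well-posedness of the linear problem}
Let $(X_0,Y_0)$ have law $f_0$ and be independent of $B$. We define $Y$ by \eqref{eq:Y}, and we set $X_t:=\Phi_{0,t}(X_0)$ and $\xi_t:=\Xi_{0,t}(0)$. The neuron \emph{fires} when $\lfloor X_t/\ell\rfloor$ jumps.

\begin{prop}\label{prop:rep}
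For any $f_0\in\mathscr P$, the linear problem has a unique weak solution, and $f_t$ is the law of $(X_t\bmod\ell,Y_t)$. The cumulative flux $\TT[M](t):=\jj(\{s\le t\})$ is given by
\begin{equation}\label{eq:T}
\TT[M](t)=\E\lfloor X_t/\ell\rfloor=\int_0^\infty\E_y\int_{\xi_t}^0f_0(x,y)\,dx\,dy,\qquad 0\le-\xi_t\le\int_0^tY_s\,ds .
\end{equation}
Moreover, for $s\le t\le s+1$,
\begin{gather}
\bar f_t\le e^{\Lambda(t-s)}\mathcal P_{s,t}\bar f_s,\label{eq:dom}\\
\TT[M](t)-\TT[M](s)\le C_R\,(t-s)\int_0^\infty\la y\ra\bar f_s\,dy.\label{eq:rate}
\end{gather}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
\emph{Step 1. The process gives a solution.} Let $I\subset[0,\ell)$ be an interval. If $X_t\in I+\ell\Z$, then $X_0\in\Xi_{0,t}(I)+\ell\Z$, and $|\Xi_{0,t}(I)|\le e^{\Lambda t}|I|$. Conditioning on the path $Y$, we get \eqref{eq:dom} for $s=0$. By \eqref{eq:1D}, the law $f_t$ has a density when $f_0$ is bounded, and thus in general by monotone approximation.

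In particular, $X$ spends no time in $\ell\Z$. The It\^o formula for $\varphi(X_t\bmod\ell,Y_t)$ then gives \eqref{eq:weak}, where $\jj$ is the expectation of $\sum_k\delta_{(T_k,Y_{T_k})}$ and the $T_k$ are the firing times. By Lemma \ref{lem:flow}, $\jj$ is carried by $\{y\ge y_F\}$. Since $X_t\ge k\ell$ if and only if $X_0\ge k\ell+\xi_t$, summing over $k\ge1$ gives \eqref{eq:T}. The Markov property gives \eqref{eq:dom} for every $s$ and, with \eqref{eq:T} and \eqref{eq:Ybd}, it gives \eqref{eq:rate}.

\smallskip\noindent
\emph{Step 2. Uniqueness.} We use the superposition principle \cite[Theorem 2.5]{Tre}, which reads as follows. Let $(\mu_t)$ be a narrowly continuous family of probability measures on $\R^d$ solving a Fokker--Planck equation, whose Borel coefficients are integrable for $\mu_t\,dt$ on $[0,T]$. Then the $\mu_t$ are the time marginals of a solution of the associated martingale problem.

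Let $f$ be a weak solution. We test \eqref{eq:weak} with the even part in $y$ of a function on the cylinder $(\R/\ell\Z)\times\R$. This shows that $\frac12f_t(x,|y|)$ solves the Fokker--Planck equation with generator
$$
(|y|-h(x))\partial_x+(b\operatorname{sgn}y-y)\partial_y+a\partial^2_{yy}.
$$
Embedding the cylinder in $\R^3$, we get a process $(\tilde X,\tilde Y)$ with these marginals, and we lift $\tilde X$ to $\R$ with $\tilde X_0\in[0,\ell)$. By the Tanaka formula, $Y:=|\tilde Y|$ is given by \eqref{eq:Y} for a Brownian motion independent of $(\tilde X_0,Y_0)$. Furthermore, $\tilde X$ is a trajectory for $Y$, so that $\Xi_{0,t}(\tilde X_t)=\tilde X_0$.

Only countably many points have several preimages under the monotone map $\Xi_{0,t}$, and the conditional law of $\tilde X_0$ given $Y$ has no atom. Hence $\tilde X_t=\Phi_{0,t}(\tilde X_0)$ a.s., which determines $f_t$. The test functions $x\psi(y)$ then determine $\jj$.
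\end{proof}

The flow $f_0\mapsto f_t$ and the flux depend linearly on $f_0$. We also apply them to data of arbitrary mass and sign.

\subsection{An energy estimate}
In this subsection, $\omega:=\la y\ra^2$ and $\|\cdot\|$ is the norm of $L^2_\omega$.

\begin{lem}\label{lem:energy}
Assume $a_*\le a\le a^*$ and $0\le b\le a^*$ on $(0,T)$, and let $\Theta\in L^2(0,T;L^2_\omega)$. Let $g\in L^\infty(0,T;L^2_\omega)$ be bounded and satisfy \eqref{eq:weak}, with a signed measure $\jj$ carried by $\{y\ge y_F\}$ and with the additional term $-\int_0^t\!\int\Theta\,\partial_y\varphi$ on the right-hand side. Then $g\in C([0,T];L^2_{\rm loc})$, $\jj$ is a function, and
\begin{equation}\label{eq:energy}
\sup_{[0,T]}\|g_t\|^2+\int_0^T\Big(\|\partial_yg\|^2+\int\jj^2\frac{\omega^2}{y^2}\,dy\Big)\le Ce^{CT}\Big(\|g_0\|^2+\int_0^T\|\Theta\|^2\Big),
\end{equation}
where $C$ depends on $a,b$ only through $a_*,a^*$. In particular, the total flux $n:=\int\jj\,dy$ is bounded in $L^2(0,T)$ in the same way.
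\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
We follow the trace method of \cite{Mis} and \cite[Section 2]{FSM}. Below, ``loc'' means on bounded sets of $y$, boundary included.

\smallskip\noindent
\emph{Step 1. Regularization.} Let $\rho_\eps$ be a mollifier supported in $(-\eps,\eps)$, and set
$$g^\eps(t,x,y):=\int g(t,x',y)\,\rho_\eps\big(\eps+(1-2\eps/\ell)x-x'\big)\,dx',\qquad x\in[0,\ell].$$
This function is uniformly bounded. It solves, with zero flux at $y=0$,
$$
\partial_tg^\eps+\partial_x(ug^\eps)+\partial_y\big((b-y)g^\eps-a\partial_yg^\eps-\Theta^\eps\big)=r_\eps:=\partial_x(ug^\eps)-(\partial_x(ug))^\eps .
$$
The operators $g\mapsto r_\eps$ are uniformly bounded on $L^2_{\rm loc}$ and tend to $0$ on smooth functions, so that $r_\eps\to0$ in $L^2_{\rm loc}$. For fixed $x$, this is a parabolic equation in $y$ with $L^2_{\rm loc}$ data. Reflecting evenly and mollifying in $y$, which commutes with $a(t)\partial^2_{yy}$, we get $\partial_yg^\eps\in L^2_{\rm loc}$. Hence, for any smooth $\phi(x,y)$ with bounded support,
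\begin{multline}\label{eq:green}
\frac12\Big[\iint(g^\eps)^2\phi\Big]_0^t+\frac12\int_0^t\!\!\int\big[u(g^\eps)^2\phi\big]_{x=0}^{x=\ell}\,dy\\
=\int_0^t\!\!\iint\Big\{\frac12(g^\eps)^2(u\partial_x\phi+h'\phi)+\big((b-y)g^\eps-a\partial_yg^\eps-\Theta^\eps\big)\partial_y(g^\eps\phi)+r_\eps g^\eps\phi\Big\}.
\end{multline}

\noindent\emph{Step 2. Traces.} Let $\chi(y)$ be a cutoff function. The choice $\phi=\chi^2$ bounds $\partial_yg^\eps$ in $L^2_{\rm loc}$. Thus $\partial_yg\in L^2_{\rm loc}$, and $\partial_yg^\eps\to\partial_yg$ in that space.

Next, we write \eqref{eq:green} for $g^\eps-g^{\eps'}$ and $\phi=(2x-\ell)u\chi^2$. It shows that the values of $ug^\eps$ at $x=0$ and at $x=\ell$ are Cauchy families in $L^2_{\rm loc}$. Both limits are equal to $\jj$, as we see by testing \eqref{eq:weak} with $\psi(y)$ times a primitive of the mollifier, supported near the relevant end. The choice $\phi=\chi^2$ now shows that $g^\eps$ is Cauchy in $C([0,T];L^2_{\rm loc})$. By dominated convergence, the boundary term in \eqref{eq:green} tends, for $0\le\phi=\phi(y)$, to
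$$
\frac12\int_0^t\!\!\int_{y_F}^\infty\jj^2\Big(\frac1{y-y_F}-\frac1y\Big)\phi\ \ge\ \frac{y_F}2\int_0^t\!\!\int\frac{\jj^2}{y^2}\,\phi .
$$

\noindent\emph{Step 3. Conclusion.} We take $\phi=\omega^2\chi(y/R)^2$, so that $|\phi'|^2/\phi+\la y\ra|\phi'|\le C\omega^2$. Then
$$
\iint(b-y)g\,\partial_y(g\phi)=\frac12\iint g^2\big(\phi+(b-y)\phi'\big)-\frac b2\int(g^2\phi)|_{y=0}\,dx\le C\|g\|^2 .
$$
We treat the other terms by the Young inequality, let $R\to\infty$ and apply the Gronwall lemma. This gives \eqref{eq:energy}. The last claim follows from $\int y^2\omega^{-2}dy<\infty$.
\end{proof}

\section{Ultracontractivity}\label{sec:ultra}

We wait for a time interval during which $Y$ does not touch $0$. On such an interval, the conductance is Gaussian and \eqref{eq:forw} makes the voltage spread. To obtain constants independent of $N$, we adapt the interval to the clock $A$.

\begin{lem}\label{lem:times}
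Let $\mathsf A\in W^{1,1}(0,s)$ with $\mathsf A(0)=0$ and $\mathsf A'\ge2a_*$. There exist $0<r_0<r_1<r_2<r_3\le s$ such that $\mathsf A(r_3)\le8\mathsf A(r_0)$ and
$$
\mu\,(r_2-r_1)^2\ge2^{-11}a_*s^3,\qquad\mu:=\min\big(\mathsf A(r_1)-\mathsf A(r_0),\ \mathsf A(r_3)-\mathsf A(r_2)\big).
$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:times}]
If $\mathsf A(s)\le8\mathsf A(s/2)$, we take $r_i=s/2+is/6$. Otherwise, we define $\sigma_k$ for $k\ge-1$ by $\mathsf A(\sigma_k)=2^{-k}\mathsf A(s/2)$. Let $k_0\ge0$ be the last index with $\sigma_{k_0}\ge s/4$. Since $\sum_{k=0}^{k_0}(\sigma_k-\sigma_{k+1})>s/4$, some $k\in[0,k_0]$ satisfies $\sigma_k-\sigma_{k+1}\ge2^{-(k_0-k)/2}s/16$. We take $r_i=\sigma_{k+2-i}$, for which $\mu=\mathsf A(\sigma_k)/4\ge2^{k_0-k}a_*s/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ultra}]
\emph{Step 1. Selection of an interval.} Set $t_n:=tn/(n+1)$ and $s_n:=t_n-t_{n-1}=t/(n(n+1))$. We apply Lemma \ref{lem:times} to $A-A(t_{n-1})$ on $[t_{n-1},t_n]$, and we get times $r^n_0,\dots,r^n_3$. Let $\nu$ be the first $n$ for which $Y>0$ on $[r_0^n,r_3^n]$.

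By \eqref{eq:Ybd}, $e^rY_r\ge B_{A(r)}-B_{A(t_{n-1})}$ for $r\ge t_{n-1}$. By Brownian scaling, the $n$-th attempt thus succeeds with probability at least $p_0:=\PP(B>0\text{ on }[1,8])>0$, conditionally on the past up to $t_{n-1}$. Hence $\nu<\infty$ a.s. The Cauchy--Schwarz inequality and \eqref{eq:Ybd} give
\begin{equation}\label{eq:nu}
\E\big[\omega(Y_{r_0^n});\,\nu\ge n\big]\le C_R(1-p_0)^{(n-1)/2}\|f_0\|_{L^1_\omega}.
\end{equation}

\noindent\emph{Step 2. The unreflected kernel.} We fix $n$ and drop it from the notation. Let $(X^\circ,Y^\circ)$ start from a point $(x,y)$ at time $r_0$ and evolve without reflection. The variable $Y^\circ_{r_3}$ is Gaussian. Its mean lies in $[0,y+C_R]$ and its variance in $[s/C,C_R]$. Its density $\gamma$ therefore satisfies, on $(0,\infty)$,
\begin{equation}\label{eq:gauss}
\|\gamma\|_{L^1_\omega}\le C_R\,\omega(y),\qquad\|\gamma\|_{L^\infty_\omega}\le C_R\,s^{-1/2}\omega(y).
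\end{equation}

Let $k$ be the continuous function which vanishes outside $[A(r_0),A(r_3)]$, equals a positive constant on $[A(r_1),A(r_2)]$, is affine on the two remaining intervals, and satisfies $\int(k')^2=1$. The constant is at least $\sqrt{\mu/2}$. We write $B=\hat B+\theta k$, where $\theta:=\int k'dB$ is a standard Gaussian variable independent of $\hat B$.

Fix $\hat B$. Then $Y^\circ_{r_3}$ does not depend on $\theta$. By \eqref{eq:forw} and $0\le H\le y_F$, the endpoint $X^\circ_{r_3}=:X(\theta)$ satisfies, for $\theta>\theta'$,
$$
e^{-\Lambda}q(\theta-\theta')\le X(\theta)-X(\theta')\le q(\theta-\theta')+y_F,\qquad q:=\int_{r_0}^{r_3}e^{-r}k(A(r))\,dr\ge\frac{s^{3/2}}C .
$$
Let $I$ be an interval of length at most $\ell$. In any unit interval, the set of $\theta$ with $X(\theta)\in I+\ell\Z$ is covered by at most $3+(q+y_F)/\ell$ sets of diameter $e^\Lambda|I|/q$. We sum over unit intervals against the Gaussian density, and get
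$$\PP\big(X(\theta)\in I+\ell\Z\mid\hat B\big)\le C(1+q^{-1})|I|.$$
Hence $(X^\circ_{r_3}\bmod\ell,Y^\circ_{r_3})$ has a density bounded by $Cs^{-3/2}\gamma$.

\smallskip\noindent
\emph{Step 3. Summation.} On $\{\nu=n\}$, the reflected and unreflected processes agree on $[r^n_0,r^n_3]$. We use the Markov property at $r_0^n$ and at $r_3^n$, and we propagate from $r^n_3$ to $t$ by \eqref{eq:dom} and \eqref{eq:1D}. With \eqref{eq:nu} and \eqref{eq:gauss}, we obtain
$$
\|\bar f_t\|_{L^1_\omega}\le C_R\sum_{n\ge1}s_n^{-3/2}(1-p_0)^{\frac{n-1}2}\|f_0\|_{L^1_\omega},\qquad
\|\bar f_t\|_{L^\infty_\omega}\le C_R\sum_{n\ge1}s_n^{-2}(1-p_0)^{\frac{n-1}2}\|f_0\|_{L^1_\omega}.
$$
This is \eqref{eq:ultra}. When $\omega=1$, none of the constants in \eqref{eq:1D}, \eqref{eq:nu} and \eqref{eq:gauss} depends on $R$.
\end{proof}

\section{Existence and uniqueness for the nonlinear problem}\label{sec:WP}

By Proposition \ref{prop:rep}, the weak solutions of the nonlinear problem correspond exactly to the fixed points $M=\TT[M]$.

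\subsection{Dependence on the cumulative firing rate}
Driving two conductances by the same Brownian motion in \eqref{eq:Y} only gives a H\"older estimate on their difference. The voltage involves a time integral of this difference, for which a Lipschitz estimate holds.

\begin{lem}\label{lem:lip}
Let $t\le1$, and let $N^1,N^2$ be two inputs with $\delta:=\sup_{[0,t]}|M^1-M^2|$. If the two processes are built from the same $B$, then
\begin{equation}\label{eq:lipxi}
\E_y|\xi^1_t-\xi^2_t|\le C\sqrt t\,\delta,
\end{equation}
with $C$ independent of $y$, $N^1$ and $N^2$. Consequently,
\begin{equation}\label{eq:lip}
|\TT[M^1](t)-\TT[M^2](t)|\le C\sqrt t\,\delta\,\|f_0\|_{L^1_yL^\infty_x}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
We may assume $\cc>0$, and $N^i=0$ after time $t$. An integration by parts gives $|A^1-A^2|+|\beta^1-\beta^2|\le C\delta$. Since $b/a\le\max(y_*/a_*,1/\cc)$, the nondecreasing functions $\gamma^i:=\beta^i\circ(A^i)^{-1}$ are $C$-Lipschitz. It follows that $|\gamma^1-\gamma^2|\le C\delta$.

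By \eqref{eq:Y}, $e^sY^i_s=Z^i(A^i(s))$, where $Z^i=y+\gamma^i+B+L^i$ and $L^i$ is the running supremum of $(y+\gamma^i+B)_-$. Thus $|Z^1-Z^2|\le C\delta$, and
$$
e^s(Y^1_s-Y^2_s)=D_s+\big[L^1(A^1(s))-L^1(A^2(s))\big]+O(\delta),\qquad D_s:=B_{A^1(s)}-B_{A^2(s)}.
$$
We insert this in \eqref{eq:back}. The last term contributes $O(t\delta)$.

For the second term, let $\sigma<\sigma'$. Since $\gamma^1$ is nondecreasing,
$$
L^1(\sigma')-L^1(\sigma)\le\Big(\sup_{[\sigma,\sigma']}(B_\sigma-B)-\sup_{[0,\sigma]}(B_\sigma-B)\Big)_+ .
$$
The two suprema are independent, with the laws of $\sqrt{\sigma'-\sigma}\,|\zeta|$ and $\sqrt\sigma\,|\zeta|$. Since $\E(\lambda-\sqrt\sigma|\zeta|)_+\le\lambda^2/\sqrt\sigma$ for $\lambda\ge0$, the expectation of the left-hand side is at most $(\sigma'-\sigma)/\sqrt\sigma$. As $A^i(s)\ge2a_*s$, this term contributes at most $C\delta\int_0^ts^{-1/2}ds$.

Finally, $D_s$ is, up to its sign, the increment of $B$ on an interval of length at most $C\delta$. Since $(A^1)'\ge2a_*$, two such intervals are disjoint when $|s-s'|>C\delta$. Hence $|\E D_sD_{s'}|\le C\delta\,\mathbf 1_{|s-s'|\le C\delta}$. The centred Gaussian process $G_r:=\int_0^re^{(\Lambda-1)s}D_s\,ds$ thus satisfies
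$$\E(G_r-G_{r'})^2\le C\delta^2|r-r'|.$$
The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} states that, among centred Gaussian processes, smaller increments in $L^2$ give a smaller expected supremum. Comparing $\pm G$ with a multiple of a Brownian motion, we get $\E\sup_{r\le t}|G_r|\le C\delta\sqrt t$. This proves \eqref{eq:lipxi}, and \eqref{eq:lip} follows from \eqref{eq:T}.
\end{proof}

\subsection{The fixed point argument}
By \eqref{eq:T} and \eqref{eq:Ybd}, for $t\le1$,
$$
\TT[M](t)\le1+\frac1\ell\int_0^t\E Y_s\,ds\le C_0+C_1\int_0^tM,
$$
where $C_0\ge1$ depends on $f_0$ only through its first moment. Let $\KK$ be the set of nondecreasing $M\in W^{1,1}(0,1)$ with $M(0)=0$ and $M(t)\le C_0e^{C_1t}$. We endow it with the uniform norm.

\begin{lem}\label{lem:fix}
Let $f_0\in\mathscr P$. The map $\TT$ is continuous from $\KK$ into a compact convex subset of $\KK$. Hence every nonempty, convex and relatively closed set $\KK'\subset\KK$ with $\TT(\KK')\subset\KK'$ contains a fixed point.
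\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:fix}]
The map $\TT$ is linear in $f_0$, and it is bounded on $\KK$ by $C\|f_0\|_{L^1_{\la y\ra}}$. Continuity thus follows from \eqref{eq:lip} and the density of bounded data with bounded support.

For $\sqrt t\le\ell$, a neuron with $X_0<\ell-\sqrt t$ fires at most $t^{-1/2}\int_0^tY$ times before time $t$. Therefore
$$\TT[M](t)\le\PP(X_0\ge\ell-\sqrt t)+C\sqrt t.$$
By \eqref{eq:rate} and \eqref{eq:ultra}, we also have $\TT[M](t')-\TT[M](t)\le Ct^{-3/2}(t'-t)$ for $0<t<t'\le1$. These two bounds define a compact convex subset of $\KK$, and the Schauder theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:WP}]
\emph{Step 1. Existence and bounds.} Lemma \ref{lem:fix} gives a solution on $[0,1]$, and we iterate. For any weak solution, the bounds in point (1) follow from \eqref{eq:ultra}, applied on time intervals of length at most $1$, and from \eqref{eq:rate}. Point (3) follows from \eqref{eq:dom}, \eqref{eq:1D} and \eqref{eq:rate}.

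The linear flow is a contraction in $L^1$, so that it is enough to check its time continuity on bounded data with bounded support. At positive times, $N$ is locally bounded, and we use Lemma \ref{lem:energy} and tightness. At time $0$, interpolation between $L^1$ and $L^\infty$ gives $\|f_t\|_{L^2}\le e^{Ct}\|f_0\|_{L^2}$, which turns weak continuity into strong continuity.

\smallskip\noindent
\emph{Step 2. A first bound on the difference of two solutions.} From now on, $n(y):=\|f_0(\cdot,y)\|_{L^3(0,\ell)}$ is integrable. Consider two solutions $f^1,f^2$, and set $\delta(t):=\sup_{[0,t]}|M^1-M^2|$. For any interval $I$, we have $\int_If_0\,dx\le Cn(y)(|I|^{2/3}+|I|)$. Together with \eqref{eq:T}, \eqref{eq:lipxi} and the Jensen inequality, this gives
$$\delta(t)\le C\big(\sqrt t\,\delta(t)\big)^{2/3}+C\sqrt t\,\delta(t).$$
Hence $K:=\sup_{0<t\le t_0}\delta(t)/t$ is finite for small $t_0$.

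\smallskip\noindent
\emph{Step 3. A small factor.} We claim that
$$\eta(t_0):=\sup_{0<s\le t_0}\sqrt s\,\|f^2_s\|_{L^1_yL^\infty_x}\to0\quad\text{as }t_0\to0.$$
For $\lambda>0$, we write $f_0\le\lambda n+f_0\mathbf 1_{f_0>\lambda n}$. The mass of the second term is at most $\lambda^{-2}\eps(\lambda)$, where $\eps(\lambda):=\iint n^{-2}f_0^3\mathbf 1_{f_0>\lambda n}$ tends to $0$ as $\lambda\to\infty$. We apply \eqref{eq:dom} to the first term, and \eqref{eq:ultra} with $\omega=1$ to the second one. With $\lambda=\theta s^{-1/2}$, we get
$$\sqrt s\,\|f_s^2\|_{L^1_yL^\infty_x}\le C\theta+C\theta^{-2}\eps(\theta s^{-1/2}).$$
We let $s\to0$, and then $\theta\to0$.

\smallskip\noindent
\emph{Step 4. Uniqueness.} Fix $t\le t_0$ and set $s_i:=2^{-i}t$. Let $N^{(i)}$ be equal to $N^2$ before $s_i$ and to $N^1$ after $s_i$. Then $M^{(0)}=M^2$ on $[0,t]$, and $M^{(i)}\to M^1$ uniformly. By continuity of $\TT$,
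$$
M^2(t)-M^1(t)=\sum_{i\ge0}\big(\TT[M^{(i)}](t)-\TT[M^{(i+1)}](t)\big).
$$
The two inputs in the $i$-th term agree up to time $s_{i+1}$, at which both produce the density $f^2_{s_{i+1}}$. Afterwards, their primitives differ by at most $2\delta(s_i)\le2Ks_i$. We apply \eqref{eq:lip} from time $s_{i+1}$ on, and obtain
$$
|M^2(t)-M^1(t)|\le C\sum_{i\ge0}\sqrt t\,Ks_i\,\eta(t_0)\,s_{i+1}^{-1/2}\le C\eta(t_0)Kt .
$$
Thus $K\le C\eta(t_0)K$, and $K=0$ for small $t_0$. By Proposition \ref{prop:rep}, $f^1=f^2$ on $[0,t_0]$. If the two solutions agree up to a time $t_1>0$, then $f_{t_1}\in L^1_yL^\infty_x$ by \eqref{eq:ultra}, and the argument restarts from $t_1$. Hence they agree for all times.
\end{proof}

\section{Non-uniqueness below the critical exponent}\label{sec:NU}

We place two groups of neurons at each of a sequence of scales, which accumulate at the threshold. The group $P_k$ fires at a prescribed time $t_k$, and so produces a burst of noise. The group $G_k$ lies just below the grazing point $(\ell,y_F)$.

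If this burst is the first significant noise received by $G_k$, about one half of $G_k$ fires. If $G_k$ has already been set off, at least about three quarters fire. The resulting difference in the noise level decides whether the larger group $G_{k-1}$ is set off before $t_{k-1}$. Each of the two scenarios thus reproduces itself from one scale to the next.

\begin{proof}[Proof of Theorem \ref{th:NU}]
We first fix a small absolute constant $\eps\in(0,1/10)$, and then a large integer $k_0$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$. They are uniform in $k_0$ and in the inputs $M$ considered. The constants in front of $\sqrt\eps$ are absolute.

\smallskip\noindent
\emph{Step 1. The datum.} We set
$$
\kappa_k:=e^{-k^2},\qquad t_k:=\kappa_{k+2},\qquad t_k':=(1+e^{-4k})t_k,
$$
$$
\eta_k^2:=8\cc^2k(1+0.65\,\eps)\kappa_{k+1},\qquad d_k:=\eta_kt_{k+1}.
$$
Note that $\kappa_k/\kappa_{k+1}=e^{2k+1}$. In the coordinates $d:=\ell-x$ and $z:=y-y_F$, we define
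\begin{align*}
P_k&:=\big\{1\le z\le2,\ \ 1+\tfrac13e^{-4k}\le d/(zt_k)\le1+\tfrac23e^{-4k}\big\},\\
G_k&:=\big\{d_k\le d\le2d_k,\ \ -(1+1/k)\eta_k\le z\le-\eta_k\big\}.
\end{align*}
For each $k\ge k_0$, the datum $f_0$ has mass $\kappa_k$ spread uniformly on $P_k$, and mass $\eps\kappa_k$ spread uniformly on $G_k$. The remaining mass is spread uniformly on $Q_0:=(\ell/3,\ell/2)\times(y_F/3,y_F/2)$.

The piece on $P_k$ has norm $e^{-k^2/q+O(k)}$, both in $L^q$ and in $L^1_yL^q_x$. The rectangle $G_k$ has width $e^{-3k^2/2+O(k)}$ and height $e^{-k^2/2+O(k)}$. The corresponding piece therefore has the norms
$$
\exp\Big(\Big(\frac12-\frac3{2q}\Big)k^2+O(k)\Big)\ \text{ in }L^1_yL^q_x,\qquad\exp\Big(\Big(1-\frac2p\Big)k^2+O(k)\Big)\ \text{ in }L^p .
$$
These are summable for $q<3$ and for $p<2$ respectively.

\smallskip\noindent
\emph{Step 2. Two classes of inputs.} Consider the conditions
\begin{align*}
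&(\mathrm a_k)\quad M(t_k')\ge(1-\eps)\kappa_k,
&&(\mathrm b_k)\quad M(t_{k-1})\le(1+0.6\,\eps)\kappa_k,\\
&(\mathrm c_k)\quad M(t_{k-1})\le2\eps\kappa_{k-1},
&&(\mathrm d_k)\quad M(kt_{k+1})\ge k^2\kappa_{k+1},\\
&(\mathrm e_k)\quad M(2t_k)\ge(1+0.7\,\eps)\kappa_k .
\end{align*}
Let $\KK_-\subset\KK$ be defined by $(\mathrm a_k)$ and $(\mathrm b_k)$ for all $k\ge k_0$. Let $\KK_+\subset\KK$ be defined by $(\mathrm a_k)$, $(\mathrm c_k)$, $(\mathrm d_k)$ and $(\mathrm e_k)$ for all $k\ge k_0$.

These sets are convex and relatively closed, and they are disjoint because $2t_k<t_{k-1}$. Both contain a piecewise affine function. For $\KK_-$, take $M=\kappa_k$ on $[t_k',t_{k-1}]$. For $\KK_+$, take $M=k^2\kappa_{k+1}$ on $[kt_{k+1},t_k]$ and $M=2\kappa_k$ on $[t'_k,2t_k]$.

By Lemma \ref{lem:fix}, it is enough to prove $\TT(\KK_\pm)\subset\KK_\pm$. The two fixed points then extend to distinct global solutions by Theorem \ref{th:WP}.

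\smallskip\noindent
\emph{Step 3. Estimates common to both classes.} Fix $M\in\KK_-\cup\KK_+$ and $k\ge k_0$. On $[0,t_{k-1}]$, we have $M\le\kappa_{k-1}$ and
$$2\cc^2M(s)\le A(s)\le(2+o(1))\cc^2M(s)+Cs .$$
Let $\Omega_k$ be the event $\{\sup_{s\le t_{k-1}}|B_{A(s)}|\le\kappa_k^{1/3}\}$. Its complement has probability at most $\exp(-\kappa_k^{-1/4})$. The number of spikes has a bounded second moment, so that this complement is negligible in all the estimates below.

On $\Omega_k$ and up to time $t_{k-1}$, there is no reflection, each neuron fires at most once, the neurons of $Q_0$ do not fire, and
\begin{equation}\label{eq:approx}
Y_s=Y_0+B_{A(s)}+O(\kappa_{k-1}),\qquad\text{where }\kappa_{k-1}=o(\eta_k/k).
\end{equation}
Until it fires, a neuron of $P_i$ starting from $(d,z)$ moves at speed $z+O(\kappa_k^{1/3}+d)$. It follows that the neurons of $P_k$ fire in $(t_k,t_k')$, so that $\TT[M]$ satisfies $(\mathrm a_k)$. It also follows that the neurons of $P_i$, $i<k$, do not fire before $t_{k-1}$.

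A neuron of $G_i$, $i<k$, can fire only if $Y$ reaches $y_F$. By \eqref{eq:approx}, this happens before $t_{k-1}$ with probability at most
\begin{equation}\label{eq:tail}
2\exp\Big(-(1+o(1))\frac{\eta_i^2}{2A(t_{k-1})}\Big).
\end{equation}

\noindent\emph{Step 4. The class $\KK_-$ is invariant.} By $(\mathrm b_k)$, we have $A(t_{k-1})\le(2+o(1))\cc^2(1+0.6\eps)\kappa_k$. By \eqref{eq:tail}, the contribution of $G_{k-1}$ to $\TT[M](t_{k-1})$ is at most
$$
2e^{2k}\kappa_k\exp\Big(-2k(1+o(1))\frac{1+0.65\,\eps}{1+0.6\,\eps}\Big)=o(\kappa_k).
$$
The groups $G_i$ with $i\le k-2$ contribute at most $2\exp(-e^k)=o(\kappa_k)$. The groups of index larger than $k$ have total mass $o(\kappa_k)$.

It remains to consider a neuron of $G_k$. We introduce the events
\begin{gather*}
E_1:=\{Y\le y_F-\eta_k/2\text{ on }[0,t_k]\},\qquad E_2:=\{Y\le y_F+k\sqrt{\kappa_k}\text{ on }[t_k,t_k']\},\\
E_3:=\{B_{A(s)}\le0\text{ on }[t_k',t_{k-1}]\}.
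\end{gather*}
On their intersection with $\Omega_k$, the neuron does not fire before $t_{k-1}$. Indeed, by $E_1$, its velocity is negative whenever $d\le d_k$, so that $d\ge d_k$ at time $t_k$. By $E_2$, its speed on $[t_k,t_k']$ is at most $2k\sqrt{\kappa_k}$ whenever $d\le d_k$, and $2k\sqrt{\kappa_k}(t'_k-t_k)=o(d_k)$. By $E_3$ and \eqref{eq:approx}, $Y<y_F$ afterwards.

By $(\mathrm b_{k+1})$ and $(\mathrm b_k)$, we have $A(t_k)=o(\eta_k^2)$ and $A(t_{k-1})=O(\kappa_k)$. Thus $E_1$ and $E_2$ have probability $1-o(1)$. By $(\mathrm a_k)$ and $(\mathrm b_k)$, we have $A(t_{k-1})\le(1+2\eps)A(t_k')$. The arcsine law then gives
$$\PP(E_3)=\frac1\pi\arcsin\sqrt{A(t_k')/A(t_{k-1})}\ge\frac12-C\sqrt\eps.$$
Altogether,
$$
\TT[M](t_{k-1})\le\kappa_k+\eps\kappa_k\big(\tfrac12+C\sqrt\eps\big)+o(\kappa_k),
$$
so that $\TT[M]$ satisfies $(\mathrm b_k)$.

\smallskip\noindent
\emph{Step 5. The class $\KK_+$ is invariant.} By $(\mathrm c_k)$, we have $A(t_{k-1})\le5\cc^2\eps\kappa_{k-1}$. By \eqref{eq:tail}, the contribution of $G_{k-2}$ to $\TT[M](t_{k-1})$ is at most $e^{2k}\kappa_{k-1}e^{-3k}$. The groups $G_i$ with $i\le k-3$ contribute at most $2\exp(-e^k)$. The group $G_{k-1}$ has mass $\eps\kappa_{k-1}$, and the groups of index at least $k$ have total mass $o(\kappa_{k-1})$. Hence $\TT[M]$ satisfies $(\mathrm c_k)$.

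For the lower bounds, we set $I(s):=\int_0^sB_{A(r)}\,dr$. This is a centred Gaussian variable, and
\begin{equation}\label{eq:var}
\operatorname{Var}I(s)=2\int_0^sA(r')(s-r')\,dr'\ge A(r)(s-r)^2,\qquad\forall\,r\le s.
\end{equation}
Let $s\in[kt_{k+1},t_{k-1}]$. We use $\dot X\ge Y-y_F$ and \eqref{eq:approx}. On $\Omega_k$, they show that a neuron of $G_k$ has fired by time $s$ as soon as
\begin{equation}\label{eq:fire}
I(s)\ge(1+4/k)\,\eta_ks .
\end{equation}
We first take $s=kt_{k+1}$ and $r=2t_{k+1}$. By \eqref{eq:var} and $(\mathrm e_{k+1})$,
$$
\TT[M](kt_{k+1})\ge\eps e^{2k+1}\kappa_{k+1}\exp\Big(-2k(1+o(1))\frac{1+0.65\,\eps}{1+0.7\,\eps}\Big)\ge k^2\kappa_{k+1}.
$$
Thus $\TT[M]$ satisfies $(\mathrm d_k)$.

Next, \eqref{eq:var} and $(\mathrm d_k)$ give $\eta_k^2t_k^2=o(\operatorname{Var}I(t_k))$. The event $E$ that \eqref{eq:fire} holds at $s=t_k$ therefore has probability $\frac12-o(1)$. We write $I(2t_k)=U+V$, with $U:=I(t_k)+t_kB_{A(t_k)}$. By $(\mathrm c_{k+1})$, we have $\E U^2\le20\cc^2\eps\kappa_kt_k^2$. The variable $V$ is a centred Gaussian, independent of $U$ and $E$. By $(\mathrm a_k)$ and $(\mathrm c_{k+1})$,
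$$
\operatorname{Var}V\ge\big(A(t_k')-A(t_k)\big)(2t_k-t_k')^2\ge\cc^2\kappa_kt_k^2 .
$$
Since $\eta_k^2=o(\kappa_k)$, the probability that $E$ fails and that \eqref{eq:fire} holds at $s=2t_k$ is at least $\frac12\PP(E^c)-C\sqrt\eps-o(1)$. Adding the contribution of $P_k$, we obtain
$$
\TT[M](2t_k)\ge\kappa_k+\eps\kappa_k\big(\tfrac34-C\sqrt\eps\big)-o(\kappa_k).
$$
Hence $\TT[M]$ satisfies $(\mathrm e_k)$, and the proof is complete.
\end{proof}

\section{Large time behaviour}\label{sec:large}

In this section, $\omega:=\la y\ra^2$ and $\|\cdot\|$ is the norm of $L^2_\omega$. We use \cite[Theorem 1.2]{FSM} in the uncoupled case, which quantifies a result of \cite{DKXZ} and reads as follows. For constant coefficients $a,b>0$, the linear problem has a stationary solution $\MMM_{a,b}\in\mathscr P\cap L^2_\omega$, and there are $C,\lambda_0>0$ such that its semigroup satisfies
\begin{equation}\label{eq:gap}
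\|S(t)g\|\le Ce^{-\lambda_0t}\|g\|,\qquad\forall\,t\ge0,\quad\forall\,g\in L^2_\omega\text{ with }\textstyle\iint g=0 .
\end{equation}
By the uniqueness in Proposition \ref{prop:rep}, this semigroup is the flow of Section \ref{sec:linear}.

Letting $t\to\infty$ in \eqref{eq:Ybd}, we see that the conductance under any stationary weak solution satisfies, in the stochastic order,
\begin{equation}\label{eq:stat}
b+\sqrt a\,\zeta\le Y\le b+\sqrt a\,|\zeta| .
\end{equation}
By \eqref{eq:ultra}, such a solution is bounded in every weighted $L^\infty$ space, locally uniformly in $(a,b)$. By \eqref{eq:gap}, it is equal to $\MMM_{a,b}$. Its flux is bounded by Lemma \ref{lem:energy}, so that we may pass to weak limits in \eqref{eq:weak}. By uniqueness, $\MMM_{a,b}$ is weakly continuous in $(a,b)$.

\subsection{The connectivity threshold}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
\emph{Step 1. A differential inequality.} Set $m_0:=\iint yf_0$ and $m(t):=e^{-t}(m_0+\beta(t))$, so that $m'=y_*+\cc N-m$. We have $e^{-2t}A(t)\le a_*+2\cc m(t)$, and thus, by \eqref{eq:Ybd},
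$$
m\le\iint yf_t\le m+\sqrt{a_*+2\cc m}.
$$
The test function $\varphi=x$ gives
\begin{equation}\label{eq:x}
\frac d{dt}\iint xf=\iint(y-h)f-\ell N .
\end{equation}
The firing rate therefore cancels in the derivative of $\mathcal E:=m+\frac\cc\ell\iint xf$. Since $m\le\mathcal E\le m+\cc$, we find
\begin{equation}\label{eq:ode}
\Big|\mathcal E'-\Big(\frac\cc\ell-1\Big)\mathcal E\Big|\le C\big(1+\sqrt{\mathcal E}\big).
\end{equation}

If $\cc<\ell$, then $m(t)\le C$ after a time which depends only on an upper bound for $m_0$. From then on, \eqref{eq:x} bounds $\int_t^{t+1}N$. Next, \eqref{eq:ultra} and \eqref{eq:rate} bound $N$ pointwise. We have thus found a time $t_*=t_*(m_0)$ and a constant $N^*$, independent of the solution, such that
\begin{equation}\label{eq:abs}
N(t)+\iint yf_t+e^{-t}\beta(t)+e^{-2t}A(t)\le N^*,\qquad\text{for a.e. }t\ge t_* .
\end{equation}
Both are uniform for $\cc\le\ell/2$.

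If $\gamma:=\cc/\ell-1>0$ and $m_0$ is large, then \eqref{eq:ode} first gives $\mathcal E(t)\ge\mathcal E(0)e^{\gamma t/2}$, and next $(\log\mathcal E)'=\gamma+O(e^{-\gamma t/4})$. Hence $e^{-\gamma t}\mathcal E(t)$ has a finite positive limit. Point (2) follows by integrating \eqref{eq:x}.

\smallskip\noindent
\emph{Step 2. Existence of a steady state.} For a constant $N$, let $a,b$ be given by \eqref{eq:ab}. By \eqref{eq:x}, the firing rate of $\MMM_{a,b}$ is
$$
\Psi(N):=\frac1\ell\iint(y-h)\MMM_{a,b}\ge0 .
$$
This is a continuous function of $(N,\cc)$, and its fixed points give the steady states. By \eqref{eq:stat}, $\ell\Psi(N)\le b+\sqrt a$. When $\cc<\ell$, we thus have $\Psi(N)<N$ for large $N$, and a fixed point exists. This completes point (1).

\smallskip\noindent
\emph{Step 3. Several steady states.} Fix $y_1\in(y_*,y_F)$. Let $\varphi(x)$ be smooth and nondecreasing, with $\varphi(\ell)-\varphi(0)=1$ and $\varphi'$ supported in $\{h\ge y_1\}$. Then
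$$\Psi(N)=\iint u\varphi'\MMM_{a,b}\le C\iint(y-y_1)_+\MMM_{a,b}.$$
For $N=a_*$ small, \eqref{eq:stat} gives $\Psi(a_*)\le Ca_*^2<a_*$, uniformly for $\cc\le\ell$. We fix such an $a_*$.

Let $\bar h:=y_F/\ell-y_L$ be the mean value of $h$. The test function $\varphi(x)$ with $\varphi'=h-\bar h$ takes the same value at both ends. Therefore $\iint(y-h)(h-\bar h)\MMM_{a,b}=0$ and, by \eqref{eq:stat},
$$
b\,\Big|\iint(h-\bar h)\MMM_{a,b}\Big|=\Big|\iint(b-y+h)(h-\bar h)\MMM_{a,b}\Big|\le C(1+\sqrt a).
$$
For $\cc=\ell$, we deduce $\ell\Psi(N)\ge\ell N+y_*-\bar h-o(1)$ as $N\to\infty$. Since $y_*>\bar h$, there is $N_2>a_*$ with $\Psi(N_2)>N_2$. This inequality persists for $\cc<\ell$ close to $\ell$. For such $\cc$, the function $\Psi$ has a fixed point in each of the intervals $[0,a_*)$, $(a_*,N_2)$ and $(N_2,\infty)$.
\end{proof}

\subsection{Exponential convergence for a small connectivity}

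\begin{proof}[Proof of Theorem \ref{th:stab}]
Let $\cc\le\min(1,\ell/2)$, and let $\MMM$ be a steady state with firing rate $\bar N$. By \eqref{eq:abs}, $\bar N\le N^*$. By \eqref{eq:stat}, \eqref{eq:ultra} and Lemma \ref{lem:energy}, $\|\MMM\|+\|\partial_y\MMM\|\le C$. In this proof, the constants depend neither on $\cc$ nor on the solution.

\smallskip\noindent
\emph{Step 1. Removing the tail.} Let $f$ be a weak solution with firing rate $N$, and let $\tau\ge t_*$. We write $f=f^{\rm in}+f^{\rm out}$, where the two terms solve the linear problem with input $N$ and with data $f_0\mathbf 1_{y\le e^\tau}$ and $f_0\mathbf 1_{y>e^\tau}$. Set $\eps:=m_0e^{-\tau}$. By \eqref{eq:Ybd} and \eqref{eq:abs},
$$
\|f^{\rm in}_t\|_{L^1_\omega}\le C,\qquad\|f_t^{\rm out}\|_{L^1_{\la y\ra}}\le C\eps,\qquad\forall\,t\ge\tau .
$$
For $t\ge\tau+1$, \eqref{eq:ultra} bounds $f^{\rm in}_t$ by $C$ in $L^\infty_\omega$, and thus in $L^2_\omega$. Together with \eqref{eq:rate}, it also bounds the total flux of $f^{\rm out}$ by $C\eps$.

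Let $\mu\in[1-\eps,1]$ be the mass of $f^{\rm in}$. The function $g:=f^{\rm in}-\mu\MMM$ has zero mass, and its total flux $n$ satisfies $|N-\bar N-n|\le C\eps$. By Lemma \ref{lem:energy} applied to $f^{\rm in}$, the derivative $\partial_yg$ is locally square integrable in time, with values in $L^2_\omega$. Hence $g$ satisfies the equation of that lemma, with the constant coefficients $(a_*,y_*)$ and with
$$
\Theta=N(\cc^2\partial_yg-\cc g)+\mu(N-\bar N)(\cc^2\partial_y\MMM-\cc\MMM).
$$
In particular,
\begin{equation}\label{eq:Theta}
\|\Theta\|\le C\cc\big(\|g\|+\|\partial_yg\|+|n|+\eps\big).
\end{equation}

\noindent\emph{Step 2. Contraction.} Let $S$ be the semigroup with coefficients $(a_*,y_*)$. We fix $T\ge1$ such that the factor $Ce^{-\lambda_0T}$ in \eqref{eq:gap} is at most $1/4$. Let $s\ge\tau+1$. We insert \eqref{eq:Theta} in \eqref{eq:energy} on $[s,s+T]$. For $\cc$ small enough, the resulting terms are absorbed by the left-hand side, and we get
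\begin{equation}\label{eq:loc}
\sup_{[s,s+T]}\|g\|^2+\int_s^{s+T}n^2\le C_T\big(\|g_s\|^2+\eps^2\big),\qquad\int_s^{s+T}\|\Theta\|^2\le C_T\cc^2\big(\|g_s\|^2+\eps^2\big).
\end{equation}
The function $g_t-S(t-s)g_s$ solves the same equation and vanishes at time $s$. Using Lemma \ref{lem:energy} once more, and then \eqref{eq:gap}, we obtain
$$
\|g_{s+T}\|\le\frac14\|g_s\|+C_T\cc\,(\|g_s\|+\eps)\le\frac12\|g_s\|+\eps ,
$$
provided that $\cc\le\cc_0$, with $\cc_0$ small enough.

\smallskip\noindent
\emph{Step 3. Conclusion.} We iterate the last inequality and use \eqref{eq:loc}. For $t\ge\tau+1$, this gives
$$\|g_t\|+\|n\|_{L^2(t,t+1)}\le C2^{-(t-\tau)/T}+C\eps.$$
Since $L^2_\omega\subset L^1_{\la y\ra}$, Step 1 yields
$$
\|f_t-\MMM\|_{L^1_{\la y\ra}}+\|N-\bar N\|_{L^2(t,t+1)}\le C2^{-(t-\tau)/T}+Cm_0e^{-\tau}.
$$
For $t\ge2t_*+2$, we choose $\tau=t/2$ and obtain the announced decay. For $1\le t\le2t_*+2$, the left-hand side is bounded in terms of $m_0$, by \eqref{eq:ode}, \eqref{eq:x}, \eqref{eq:ultra} and \eqref{eq:rate}. Finally, applying the result to any other steady state shows that $\MMM$ is unique.
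\end{proof}

\end{document}
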